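\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oC}{\overline{C}}
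\newcommand{\ocC}{\overline{\mathcal{C}}}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\title[Finiteness of families with prescribed fibres]{The Shafarevich conjecture with a varying base: Finiteness of families with prescribed fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D22, 14D07, 32Q45}
\keywords{Shafarevich conjecture, moduli of polarized varieties, Higgs bundles, Arakelov inequality, fields of definition}

\begin{document}

\begin{abstract}
Javanpeykar, Sun and Zuo proved a finiteness theorem for families of $d$-dimensional polarized manifolds over a fixed curve of Euler characteristic $-e$, with prescribed fibres over $\frac{d-1}{2}e$ fixed points. We show that, for $d\geq 3$, the same number of fibres gives finiteness up to base change when neither the points nor the curve are fixed. For $d\leq 3$ we show that the optimal number of fibres in this problem is $e-\Theta(\sqrt e)$. As an arithmetic application, we bound the number of fibres defined over $\overline{\QQ}$ in a family whose moduli curve is not defined over $\overline{\QQ}$.
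\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero. By the theorem of Parshin and Arakelov \cite{Par,Ara}, a given smooth curve over $k$ is the base of only finitely many non-isotrivial smooth families of curves of a given genus $g\geq 2$. Products of families show that this fails for fibres of higher dimension. Javanpeykar, Sun and Zuo \cite{JSZ} restored finiteness by marking sufficiently many points on the base curve and prescribing the fibres over them.

We show that it suffices to prescribe the fibres. One need not know over which points they occur, and of the base curve one only needs a bound on its topological type.

\subsection{Main result}
Fix $h\in\QQ[t]$ of degree $d\geq 1$. A \emph{polarized manifold} will be a pair $(X,L)$, where $X$ is a smooth projective connected variety with $\omega_X$ semi-ample and $L$ is an ample line bundle with Hilbert polynomial $h$. An \emph{equivalence} between two such pairs is an isomorphism of varieties under which the polarizations become numerically equivalent. The equivalence classes are the points of Viehweg's quasi-projective moduli scheme $P_h$ \cite{VieBook}.

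A \emph{family} over $C$ is a smooth projective morphism $V\to C$, together with a line bundle on $V$, whose fibres are polarized manifolds. It is \emph{non-isotrivial} if its moduli map $f\colon C\to P_h$ is non-constant. If moreover $C$ is a curve, we call the closure of $f(C)$ in $P_h$ the \emph{moduli curve} of the family. Two families have the same moduli curve precisely when their generic fibres become equivalent over a common finite extension of the two function fields. For a smooth connected curve $C$ with smooth projective model $\oC$, put
\[
e(C)=2g(\oC)-2+\#(\oC\setminus C).
\]

The theorem we improve is \cite[Theorem~1.1]{JSZ}. Let $U$ be a variety carrying a family with quasi-finite moduli map. Fix a curve $C$, distinct points $c_1,\dots,c_N\in C(k)$ and points $u_1,\dots,u_N\in U(k)$, where $N\geq\frac{d-1}{2}e(C)$. Then only finitely many non-constant morphisms $C\to U$ send each $c_i$ to $u_i$.

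To state our result, put
\[
\gamma_d=\max\Big\{1,\frac{d-1}{2}\Big\}.
\]

\begin{theorem}[Finiteness with a varying base]\label{thm:main}
There is a constant $\varepsilon=\varepsilon(h)>0$ with the following property. Let $\Sigma\subset P_h(k)$ be a finite set, and let $e\geq 1$ and $N$ be integers with
\[
N\geq\gamma_d\,e-\varepsilon\sqrt e .
\]
Consider all non-isotrivial families, over all smooth connected curves $C$ with $e(C)\leq e$, whose moduli map $f$ satisfies $\#f^{-1}(\Sigma)\geq N$. These families have only finitely many moduli curves.
\end{theorem}

The points of $\Sigma$ are arbitrary. The theorem concerns all families and not only those induced from a given variety $U$, so the uniformizability hypothesis discussed in \cite[\S1.5]{JSZ} plays no role. In terms of a variety $U$, it gives the following.

\begin{corollary}\label{cor:U}
Let $U$ be a variety over $k$ carrying a family with quasi-finite moduli map $U\to P_h$. Let $e$ and $N$ be as in Theorem~\ref{thm:main}, and let $u_1,\dots,u_N\in U(k)$. Consider the non-constant morphisms $C\to U$ from smooth connected curves with $e(C)\leq e$ which send some $N$ distinct points of $C$ to $u_1,\dots,u_N$. Their images lie in finitely many curves of $U$, and only finitely many of these morphisms have a given source $C$.
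\end{corollary}

For $d\geq 3$ this contains \cite[Theorem~1.1]{JSZ}. For $d\leq 2$ our threshold is larger than the one in \cite{JSZ}, and the next result shows that it has to be once the base may vary. Let $N_h(e)$ be the least $N\geq 0$ for which the conclusion of Theorem~\ref{thm:main} holds for every finite $\Sigma\subset P_h(\CC)$. It is zero if $\dim P_h\leq 1$.

\begin{theorem}[Optimality]\label{thm:sharp}
If $\dim P_h\geq 2$, there is a constant $c=c(h)$ such that $N_h(e)\geq e-c\sqrt e$ for all $e\geq 1$. In particular, if also $d\leq 3$, then
\[
e-c\sqrt e\;\leq\; N_h(e)\;\leq\;\lceil e-\varepsilon\sqrt e\,\rceil .
\]
\end{theorem}

If the curve is fixed but the points are not, we obtain a bound which is independent of $d$.

\begin{theorem}[Fixed base]\label{thm:fixed}
Let $C$ be a smooth connected curve over $\CC$ and let $\Sigma\subset P_h(\CC)$ be finite. There is a finite set $B_0\subset C$ such that the moduli map $f$ of every non-isotrivial family over $C$ satisfies
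\[
\#\big(f^{-1}(\Sigma)\setminus B_0\big)<e(C).
\]
\end{theorem}

These results relate to earlier work as follows.
\begin{enumerate}
\item Javanpeykar, Lu, Sun and Zuo \cite[Theorem~A]{JLSZ} proved that one marked point suffices in the theorem of \cite{JSZ}, provided its image avoids a certain proper closed subset of $U$. That theorem, like the one-point statement \cite[Conjecture~1.5]{JSZ}, fixes both the curve and the point. By Theorem~\ref{thm:sharp}, no bounded number of points suffices when the curve varies. On a fixed curve, Theorem~\ref{thm:fixed} converts any finiteness result for one marked point into one for $e(C)$ unmarked points.
\item Varying base curves appear in the uniformity theorems of Caporaso \cite{Cap} and Kov\'acs--Lieblich \cite{KL}. These bound the number of families, or of their deformation types, over each individual base. Theorem~\ref{thm:main} treats all bases together.
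\item Chen, Lazarsfeld and Moretti \cite{CLM} study the genus of curves through many \emph{general} points of a projective variety. Our difficulty comes from special points, as we now explain.
\end{enumerate}

\subsection{Motivation: pencils on surfaces}
Let $\overline U$ be a smooth projective surface with boundary divisor $D_U$, and let $\oC$ move in a general very ample pencil. By adjunction, the number of base points is
\[
\oC^2=e(\oC\setminus D_U)-(K_{\overline U}+D_U)\cdot\oC .
\]
This is less than $e(\oC\setminus D_U)$ if the surface is of log-general type, which suggests a statement like Theorem~\ref{thm:main}. However, the surface swept out by a moving curve in $U$ can be singular at every base point, even if $U$ is smooth. It may be a cone there, for example, and then this count gives no bound.

We work instead with a rank two bundle $\cT$ on a single member of the moving family. It is a modification of the logarithmic tangent bundle of the total space, it has degree $N-e(C)$, and the Kodaira--Spencer map extends to it. We then apply the Higgs bundles of Viehweg--Zuo \cite{VZ01,VZ02} to the Harder--Narasimhan filtration of $\cT$.

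For a fixed pointed curve, $\cT$ splits as $T_{\oC}(-\log D)\oplus\cO(B)$, where $D$ is the boundary and $B$ the set of marked points. The idea of iterating the Higgs field on $\cO(B)$ is that of \cite[\S3]{JSZ}. Stability arguments were combined with Viehweg--Zuo sheaves by Kebekus--Kov\'acs \cite{KK}, and we also use Deng's generic Torelli property \cite{Deng}.

\subsection{Arithmetic application}
Conjugating a family by a field automorphism changes its base curve. Since Theorem~\ref{thm:main} allows this, it yields a descent criterion. The bound does not involve the polarization.

\begin{theorem}[Descent from finitely many fibres]\label{thm:descent}
Let $k_0\subset k$ be an algebraically closed subfield, and let $V\to C$ be a non-isotrivial family over a smooth connected curve over $k$. Suppose that the variety $V_c$ can be defined over $k_0$ for at least $\gamma_d\,e(C)$ points $c\in C(k)$. Then $V\to C$ has the same moduli curve as a family defined over $k_0$. In particular, infinitely many of its fibres can be defined over $k_0$.
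\end{theorem}

\subsection{An open problem}
For $d\geq 4$ we determine $N_h(e)$ only up to the factor $\frac{d-1}{2}$. We expect the lower bound to be the truth, but have not been able to prove this.

\begin{conjecture}\label{conj}
Theorem~\ref{thm:main} holds with $\gamma_d$ replaced by $1$, for every $d$.
\end{conjecture}

Our proof would give this if $\cT$ had no line subbundle of positive degree. That is a semi-positivity statement of the kind proposed in \cite[Problem~1.5]{VZ02}. In particular, the conjecture holds in every dimension for families whose fibres satisfy infinitesimal Torelli, for instance those with trivial canonical bundle; see Remark~\ref{rem:torelli}.

\subsection{A remark on polarizations}
As in \cite{Deng,JLSZ}, we take polarizations up to numerical equivalence, and we read the quasi-finiteness hypothesis of \cite{JSZ} in this sense. Otherwise $U$ could be an elliptic curve parametrizing ample line bundles on a fixed curve of genus two, and no finiteness statement would hold.

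\begin{con}
Varieties are integral and quasi-projective. In Sections~\ref{sec:moduli} and~\ref{sec:deform} the ground field is $\CC$. We often omit pull-backs of line bundles from the notation, and we write $\KS$ for Kodaira--Spencer maps. For a vector bundle $\cT$ on a smooth projective curve, $\mu_{\min}(\cT)$ is the least slope of a non-zero quotient bundle. In characteristic zero it is multiplied by the degree under finite pull-back, and $\mu_{\min}(\Sym^q\cT)=q\,\mu_{\min}(\cT)$.
\end{con}

\section{Curves in the moduli space}\label{sec:moduli}

The techniques of this section are known. We give proofs because we need constants that are uniform in the base curve and statements that apply to the coarse moduli space.

\subsection{The moduli space}
We use the following two results.

\begin{theorem}[Viehweg, Koll\'ar]\label{thm:moduli}
Polarized manifolds have a quasi-projective coarse moduli scheme $M_h$ for isomorphism classes, and a quasi-projective coarse moduli scheme $P_h$ for equivalence classes. There is a reduced scheme $W$ carrying a family $V_W\to W$ whose moduli map $W\to M_h$ is finite and surjective.
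\end{theorem}

See \cite[Theorems~1.13, 1.14 and 9.25]{VieBook}. There the polynomial $\chi(L^a\otimes\omega_X^b)$ is fixed. For given $h$ it has finitely many possibilities, by Matsusaka's big theorem.

\begin{theorem}[Kawamata, Viehweg]\label{thm:big}
Let $X\to Y$ be a surjective morphism of smooth projective varieties. Suppose that $X$ is birational over $Y$ to a family, defined over a dense open subset of $Y$, whose moduli map to $P_h$ is generically finite onto its image. Then, for every line bundle $H$ on $Y$, there is an integer $\nu\geq 1$ such that $\omega_{X/Y}^{\nu}\otimes H^{-1}$ has a non-zero section over the complement of a closed subset of $Y$ of codimension at least two.
\end{theorem}

Indeed, such a family has maximal variation by \cite[\S7]{Kaw}; see also \cite[\S1.1.1]{AT}. Hence the direct image of some $\omega_{X/Y}^m$ is big, by \cite[Theorem~1.1]{Kaw} and \cite[Theorem~3.5]{Vie83}.

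We fix an embedding of $P_h$ in a projective space $\PP$. For a morphism $f\colon C\to P_h$ from a smooth curve, $\deg f$ is the degree of the pull-back of $\cO_{\PP}(1)$ to $\oC$.

The graph of an equivalence has Hilbert polynomial $h(2t)$ for the product polarization. Thus the equivalences between the fibres of two families are parametrized by a scheme of finite type.

\begin{lemma}\label{lem:extend}
Let $V\to C$ be a family over a smooth connected curve, and let $w\colon C\dashrightarrow W$ be a rational map lifting its moduli map $C\to P_h$. Then $w$ is a morphism. Moreover, over some finite cover $C'\to C$ there is an isomorphism between the pull-backs of $V$ and $w^*V_W$ which is an equivalence on every fibre.
\end{lemma}

\begin{proof}
The scheme of equivalences between the fibres of $V$ and $w^*V_W$ dominates $C$. So an isomorphism $\iota$ as required exists over a dense open subset of a smooth finite cover $C'$ of $C$.

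Transport the polarization of $w^*V_W$ by $\iota$, and extend it to a line bundle $L'$ on the smooth variety $V_{C'}$. On every fibre, $L'$ is numerically equivalent to the given polarization, because rational Chern classes are locally constant. Thus $(V_{C'},L')$ is a family, and the composite $C'\dashrightarrow W\to M_h$ extends to $C'$. As $W\to M_h$ is finite, $C'\dashrightarrow W$ is a morphism, and hence so is $w$. Finally, the fibres are not ruled, so $\iota$ extends to an isomorphism over $C'$ by the theorem of Matsusaka--Mumford \cite{MM}.
\end{proof}

\subsection{Pluricanonical forms and Kodaira--Spencer classes}
Let $X$ be a smooth projective variety of dimension $d$ and let $0\neq s\in H^0(X,\omega_X^\nu)$. A \emph{root} of $s$ consists of a morphism $\pi\colon Z\to X$ and a section $\tau\in H^0(Z,\pi^*\omega_X)$ with $\tau^\nu=\pi^*s$. Here $Z$ is smooth and projective, and each of its components is surjective and generically finite over $X$. Contraction with $\tau$, followed by pull-back of forms, defines
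\begin{equation}\label{eq:rho}
\rho\colon H^q\big(X,\textstyle\bigwedge^qT_X\big)\longrightarrow H^q\big(Z,\pi^*\Omega_X^{d-q}\big)\longrightarrow H^q\big(Z,\Omega_Z^{d-q}\big).
\end{equation}
This is the comparison map of \cite{VZ01,VZ02}, in the form used in \cite{PS}.

The kernel of $\rho$ depends only on $s$ up to a scalar. Indeed, two connected roots are dominated by a third, on which the two sections $\tau$ differ by a root of unity. Moreover, pull-back along a surjective morphism of smooth projective varieties is injective on Hodge cohomology. We say that $s$ \emph{detects} a class $\xi\in H^1(X,T_X)$ if $\rho(\xi)\neq 0$.

Cup product makes $\bigoplus_qH^q(X,\bigwedge^qT_X)$ a commutative ring. Suppose that $X$, $Z$, $\pi$ and $\tau$ vary in smooth families over a smooth base. Let $\theta$ be the Higgs field of the variation of Hodge structure $H^d(Z)$. Then, for a tangent vector $v$ of the base and a homogeneous class $x$,
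\begin{equation}\label{eq:commute}
\theta_v\,\rho(x)=\pm\rho\big(\KS(v)\cdot x\big).
\end{equation}
To see this, restrict to a curve $C$ tangent to $v$ and write $X$ and $Z$ for the total spaces. Then $\theta$ is the connecting map of
\[
0\to\Omega^1_C\otimes\Omega^{p-1}_{Z/C}\to\Omega^p_Z\to\Omega^p_{Z/C}\to 0 .
\]
Multiplication by the Kodaira--Spencer class is the connecting map of the same sequence for $X$, tensored with $\omega_{X/C}^{-1}$. Pull-back followed by multiplication by $\tau$ maps the second sequence to the first.

\begin{proposition}\label{prop:strata}
There are an integer $\nu\geq 1$ and a partition of $P_h$ into finitely many smooth locally closed subvarieties such that each stratum $S$ of positive dimension has the following data:
\begin{itemize}
\item a smooth projective variety $Y$ and a morphism $\mu\colon Y\to\PP$ such that $Y^0=\mu^{-1}(S)$ is dense and open in $Y$, and finite \'etale over $S$;
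\item a morphism $Y^0\to W$ lifting $\mu$, with induced family $V_Y\to Y^0$;
\item an ample line bundle $H$ on $Y$ such that $H\otimes\mu^*\cO(-1)$ is nef;
\item a section $s$ of $\omega_{V_Y/Y^0}^\nu\otimes H^{-1}$ which is non-zero on every fibre.
\end{itemize}
These data have the following properties.
\begin{enumerate}
\item[(a)] For a smooth metric on $H$, the function $\psi(y)=\int_{V_y}|s|^{2/\nu}$ is bounded on $Y^0$.
\item[(b)] For $y\in Y^0$ and $0\neq v\in T_yY$, the class $\KS(v)$ is detected by $s|_{V_y}$.
\item[(c)] Every equivalence $V_y\cong V_{y'}$ between fibres of $V_Y$ identifies the Kodaira--Spencer maps at $y$ and $y'$, viewed as maps on $T_{\mu(y)}S$.
\end{enumerate}
\end{proposition}

Property (b) is Deng's generic Torelli theorem \cite[Theorem~D]{Deng}, and we prove it by a curvature argument as he does.

\begin{proof}
We may replace $(s,H,\nu)$ by $(s^n,H^n,n\nu)$, so $\nu$ may be allowed to depend on the stratum. By Noetherian induction, it suffices to find the data for some dense open subset $S$ of a given closed subvariety $P'\subset P_h$ of positive dimension.

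\emph{The section.} Choose a subvariety of $W$ which is dominant and generically finite over $P'$. Apply weak semistable reduction \cite[Theorem~0.3]{AK} to a compactification of its family. We obtain a smooth projective $Y$, with a generically finite morphism $\mu$ onto the closure of $P'$, and a model $X_1\to Y$ of the pulled-back family. This model is toroidal and equidimensional with reduced fibres, and its boundary is the pull-back of the boundary $D_Y$ of $Y$. In particular $\omega_{X_1/Y}$ is invertible and equals the relative log canonical bundle. Let $X\to X_1$ be a projective toroidal resolution, with simple normal crossings boundary $\Delta$. Then $\omega_{X_1/Y}$ pulls back to $\Omega^d_{X/Y}(\log\Delta)$, which is a quotient of $\Omega^d_X(\log\Delta)$.

Choose $H$ ample with $H\otimes\mu^*\cO(-1)$ nef, and apply Theorem~\ref{thm:big} to $H(D_Y)$. As $X_1\to Y$ is equidimensional, we get a non-zero section of $\omega_{X_1/Y}^\nu\otimes H(D_Y)^{-1}$ outside a subset of codimension at least two in $X_1$. It extends by normality. Its pull-back is a section $s$ of $\Omega^d_{X/Y}(\log\Delta)^{\nu}\otimes H^{-1}$ which is divisible by the equation $\sigma_Y$ of $D_Y$. Over a small dense open subset $Y^0\subset Y\setminus D_Y$, the fibres of $X$ are birational to those of $V_Y$, and we view $s$ as a section on $V_Y$ which is non-zero on every fibre.

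\emph{Property} (a). Let $\sigma_j$ be the equations of the components of $\Delta$, let $\omega$ be a K\"ahler form on $X$, and let $0<\beta<1/\nu$. For $K\gg0$, the form
\[
\omega_\beta=K\omega+i\partial\bar\partial\sum_j\|\sigma_j\|^{2\beta}
\]
is a K\"ahler form on $X\setminus\Delta$ with cone singularities along $\Delta$. With respect to it, a local section of $\Omega^d_X(\log\Delta)$ has squared norm $O(\prod_j\|\sigma_j\|^{-2\beta})$, and this is $O(\|\sigma_Y\|^{-2\beta})$. The integral of $\omega_\beta^d$ over $X_y$ is independent of $y\notin D_Y$. Hence $\psi=O(\|\sigma_Y\|^{2/\nu-2\beta})$ is bounded.

\emph{Property} (b). Shrink $Y^0$ so that $H$ has a generator $\ell$ on $Y^0$ and the section $s\ell$ has a smooth family of roots $(Z,\tau)$ over $Y^0$. Put $\Omega=\rho(1)$, a nowhere vanishing section of the bundle with fibres $H^0(Z_y,\Omega^d_{Z_y})$. Its Hodge norm satisfies $\|\Omega\|^2=\mathrm{const}\cdot\psi\,\|\ell\|^{2/\nu}$.

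Give $H$ a metric with curvature form $\Theta>0$. Choose a non-zero section $\sigma$ of some $H^n$ which vanishes on $Y\setminus Y^0$. By (a), the function $\psi\,\|\sigma\|^{1/(n\nu)}$ has a positive maximum at some point of $Y^0$. At that point
\[
i\partial\bar\partial\log\|\Omega\|^2\leq-\frac{1}{2\nu}\Theta<0 .
\]
On the other hand, Griffiths' curvature formula gives
\[
\partial_v\partial_{\bar v}\log\|\Omega\|^2\geq-\|\theta_v\Omega\|^2/\|\Omega\|^2 .
\]
So the map $v\mapsto\theta_v\Omega=\pm\rho(\KS(v))$ is injective at one point, and hence on a dense Zariski open subset. Shrink $Y^0$ into this subset, and then so that it is the preimage of a smooth open $S\subset P'$ over which $\mu$ is finite \'etale.

\emph{Property} (c). The scheme of equivalences between pairs of fibres of $V_Y$ is of finite type over $Y^0\times_SY^0$. Partition it into smooth varieties, and shrink $S$ until each of them is smooth over $S$ or empty. Then every equivalence lies on a local analytic section over $S$. It therefore extends to an isomorphism of the two families over a neighbourhood of $\mu(y)$ in $S$, which proves (c).
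\end{proof}

We fix the partition, the data and the integer $\nu$ for the rest of the paper.

\subsection{The Higgs bundle of a lifted curve}\label{sec:higgs}
A \emph{lifted curve} is a smooth connected curve $C=\oC\setminus D$ with a non-constant morphism $y\colon\oC\to Y$ to one of the varieties of Proposition~\ref{prop:strata}. We require that the image meets $Y^0$ and that $C\dashrightarrow Y^0\to W$ extends to $C$. A lifted curve carries a family, with moduli map $f=\mu\circ y|_C$.

Let $\varphi\colon X\to\oC$ be any smooth projective compactification of this family such that $\Delta=\varphi^{-1}(D)_{\mathrm{red}}$ has simple normal crossings. Put
\[
F^q=\Big(R^q\varphi_*\textstyle\bigwedge^qT_{X/\oC}(-\log\Delta)\Big)\big/\text{torsion},\qquad F=\bigoplus_{q=0}^dF^q .
\]
Then $F$ is a commutative $\cO_{\oC}$-algebra, and we have $\KS\colon T_{\oC}(-\log D)\to F^1$.

\begin{proposition}[after Viehweg--Zuo]\label{prop:higgs}
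There are a smooth connected finite cover $p\colon C_1\to\oC$, a line bundle $A$ on $C_1$ with
\[
\deg A\geq\frac{\deg p\cdot\deg f}{\nu},
\]
a logarithmic Higgs bundle $(E=\bigoplus_{q=0}^dE^q,\theta)$ on $C_1$, and a graded map $\rho\colon A\otimes p^*F\to E$, with the following properties.
\begin{enumerate}
\item Every coherent subsheaf of $E$ which is generically stable under $\theta$ has degree at most zero.
\item Formula \eqref{eq:commute} holds generically.
\item At a general point $c\in C_1$ we have $\rho(1)\neq 0$, and $\rho(\KS(v))\neq 0$ for all non-zero $v\in T_{y(p(c))}Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $p$ so that $p^*y^*H=A^\nu$ for a line bundle $A$. The degree bound holds because $H\otimes\mu^*\cO(-1)$ is nef. Let $X'$ be the normalization of $X\times_{\oC}C_1$. The section $s$ gives a rational section $s'$ of $\big(\Omega^d_{X/\oC}(\log\Delta)\otimes A^{-1}\big)^\nu$ on $X'$, which is regular on the generic fibre.

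We claim that $s'$ is regular. Near a general point of a fibre component, $X'$ has analytic coordinates $x_0,\dots,x_d$ such that the map to $C_1$ is $z=x_0^n$ and the pull-back of $\Omega^d_{X/\oC}(\log\Delta)$ is generated by $dx_1\wedge\dots\wedge dx_d$. A pole along $x_0=0$ would make the fibre integrals of $|s'|^{2/\nu}$ grow at least like $|z|^{-2/(n\nu)}$. This contradicts Proposition~\ref{prop:strata}(a).

Take a $\nu$-th root of $s'$ and apply semistable reduction \cite{KKMS}. After enlarging $C_1$ and pulling back $A$, we obtain a semistable projective morphism $g\colon Z\to C_1$, a morphism $\pi\colon Z\to X$ over $p$, and a section $\tau$ of $\pi^*\Omega^d_{X/\oC}(\log\Delta)\otimes g^*A^{-1}$ which is a root of $s'$ on the general fibre. Let $D_1\supset p^{-1}(D)$ be a finite set outside which $g$ is smooth, let $\Pi=g^{-1}(D_1)$, and put
\[
E^q=R^qg_*\Omega^{d-q}_{Z/C_1}(\log\Pi).
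\]
By \cite{Ste}, $E$ is locally free and is the graded bundle of the canonical extension of a polarizable variation of Hodge structure with unipotent local monodromy. Such a Higgs bundle is semistable of degree zero \cite{Sim}. Applying this to the saturation of a subsheaf gives (1).

Contraction with $\tau$ and pull-back of logarithmic forms give
\[
g^*A\otimes\pi^*\textstyle\bigwedge^qT_{X/\oC}(-\log\Delta)\longrightarrow\pi^*\Omega^{d-q}_{X/\oC}(\log\Delta)\longrightarrow\Omega^{d-q}_{Z/C_1}(\log\Pi).
\]
Apply $R^qg_*$ and compose with the base change map. Since $E^q$ is torsion free, we obtain $\rho\colon A\otimes p^*F^q\to E^q$. On a general fibre this is the map \eqref{eq:rho}. So (2) holds, and (3) follows from Proposition~\ref{prop:strata}(b).
\end{proof}

\begin{lemma}\label{lem:slope}
Let $C$ be a lifted curve and $\cT$ a vector bundle on $\oC$. Let $\kappa\colon\cT\to F^1$ be a map whose image generically contains that of $\KS$. Then
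\[
\mu_{\min}(\cT)\leq-\frac{\deg f}{d\nu}.
\]
\end{lemma}

\begin{proof}
Let $G^q$ be the image of $A\otimes p^*\Sym^q\cT\to A\otimes p^*F^q\to E^q$. The sheaf $\bigoplus_qG^q$ is non-zero and generically stable under $\theta$. So some non-zero $G^q$ has degree at most zero. Its slope is at least $\deg p\cdot(\deg f/\nu+q\,\mu_{\min}(\cT))$. As $\deg f>0$ and $q\leq d$, the claim follows.
\end{proof}

\subsection{Boundedness}
The next inequality is of the same kind as those in \cite{VZ02,KL,AT}.

\begin{theorem}[Boundedness]\label{thm:bounded}
The moduli map $f$ of a non-isotrivial family over a smooth connected curve $C$ satisfies
\[
0<\deg f\leq d\nu\,e(C).
\]
\end{theorem}

\begin{proof}
Let $S$ be the stratum containing the image of the generic point of $C$. Choose a finite cover $r\colon\oC'\to\oC$ on which $f$ lifts to $Y$, and put $C'=r^{-1}(C)$ and $D'=\oC'\setminus C'$. By Lemma~\ref{lem:extend}, $C'$ is a lifted curve, and after enlarging it we may assume that its family is isomorphic to the pull-back of the given one.

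The Kodaira--Spencer map of $C'$ then extends to $\cT=r^*T_{\oC}(-\log D)$. Over $C'$ it is the pull-back of the Kodaira--Spencer map of $C$, and near $D'$ we have $\cT=T_{\oC'}(-\log D')$. Now apply Lemma~\ref{lem:slope} and divide by $\deg r$.
\end{proof}

\section{Deforming families together with their base}\label{sec:deform}

\subsection{Starting point: a moving curve with fixed fibres}

\begin{definition}\label{def:moving}
A \emph{moving curve} consists of
\begin{itemize}
\item a smooth variety $T$ and a smooth projective morphism $\ocC\to T$ whose fibres are connected curves,
\item disjoint divisors $\cD,\cB\subset\ocC$, each a union of disjoint sections,
\item a morphism $\Phi\colon\ocC\to\PP$ which is constant on each section in $\cB$, and
\item a Zariski dense set $T^*\subset T(\CC)$.
\end{itemize}
Write $\cC=\ocC\setminus\cD$. We require that, for each $t\in T^*$, the restriction of $\Phi$ to the fibre $\cC_t$ is the moduli map of a non-isotrivial family.
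\end{definition}

The families over the points of $T^*$ are not assumed to fit together. We fix a moving curve throughout this section. The numbers
\[
e=e(\cC_t),\qquad N=\#\cB_t,\qquad\delta=\deg\Phi^*\cO(1)|_{\ocC_t}
\]
do not depend on $t$.

\subsection{The construction of the bundle $\cT$}
Let $t_0\in T^*$ and let $\partial$ be a non-zero tangent vector to $T$ at $t_0$. Write $\oC$, $C$, $D$ and $B$ for the fibres over $t_0$. Let $V\to C$ be a family with moduli map $f=\Phi|_C$.

Consider the sections of $T_{\ocC}(-\log(\cD+\cB))|_{\oC}$ whose projection to $T$ is a multiple of $\partial$. They form a subbundle of rank two, and we define $\cT$ to be its tensor product with $\cO_{\oC}(B)$. There is an exact sequence
\begin{equation}\label{eq:T}
0\longrightarrow T_{\oC}(-\log D)\longrightarrow\cT\longrightarrow\cO_{\oC}(B)\longrightarrow0,
\end{equation}
so $\deg\cT=N-e$.

Let $(z,t)$ be local coordinates on $\ocC$, with $t$ coming from $T$ and with $\cD\cup\cB$ locally contained in $\{z=0\}$. Extend $\partial$ to a constant vector field in these coordinates. Then $\cT$ has the frames
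\begin{equation}\label{eq:frames}
(\partial_z,\ \partial)\ \text{ on }C\setminus B,\qquad(z\partial_z,\ \partial)\ \text{ at }D,\qquad(\partial_z,\ z^{-1}\partial)\ \text{ at }B .
\end{equation}

\begin{proposition}\label{prop:kappa}
There is a dense open subset of $T$ such that the following holds for every $t_0\in T^*$ in it and every $\partial$. There are a finite cover $r\colon\oC'\to\oC$, a morphism $y\colon\oC'\to Y$ making $C'=r^{-1}(C)$ a lifted curve with moduli map $f\circ r$, a compactification as in Section~\ref{sec:higgs}, and a map of vector bundles
\[
\kappa\colon r^*\cT\longrightarrow F^1
\]
on $\oC'$. At a general point $c'$, the map $\kappa$ is the composite of $d\Phi$, which takes values in $T_{f(r(c'))}S=T_{y(c')}Y$, with the Kodaira--Spencer map of $V_Y$.
\end{proposition}

In particular, the restriction of $\kappa$ to $r^*T_{\oC}(-\log D)$ is generically the Kodaira--Spencer map of $C'$.

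\begin{proof}
We may replace $T$ by any variety \'etale over it, and $T^*$ by its preimage.

\emph{Step 1: a family over a cover of $\cC$.} A dense subset of $\ocC$ maps to $P_h$, so the generic point maps to some stratum $S$. Choose a finite cover $r\colon\ocC'\to\ocC$, with $\ocC'$ normal, on which $\Phi$ lifts to a rational map $y\colon\ocC'\dashrightarrow Y$. Let $w$ be the induced rational map to a projective closure $\overline W$ of $W$. Write $\cC'$, $\cD'$ and $\cB'$ for the reduced preimages of $\cC$, $\cD$ and $\cB$.

Subsets of codimension two in $\ocC'$ do not dominate $T$. After passing to the Stein factorization and shrinking $T$, we may therefore assume the following.
\begin{itemize}
\item The morphism $\ocC'\to T$ is smooth with connected fibres.
\item The maps $y$ and $w$ are morphisms, and every fibre meets $y^{-1}(Y^0)$.
\item The union $\cR$ of $\cD$, $\cB$ and the branch divisor of $r$ is \'etale over $T$.
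\end{itemize}
Near a point over $\cR=\{z=0\}$, the cover $r$ has the form $(x,t)\mapsto(z,t)=(x^n,t)$.

For $t\in T^*$, Lemma~\ref{lem:extend} shows that $w(\cC'_t)\subset W$. The image of $\cC'\setminus w^{-1}(W)$ in $T$ is thus a constructible set which misses $T^*$. After shrinking $T$ it is empty, and we obtain a family $\cV=w^*V_W$ over $\cC'$ with moduli map $\Phi\circ r$. Compactify it to a projective morphism $\cX\to\ocC'$, where $\cX$ is smooth with simple normal crossings boundary $\Delta_{\cX}$. Shrink $T$ so that $\cX$ and all strata of $\Delta_{\cX}$ are smooth over $T$.

\emph{Step 2: definition of $\kappa$.} Let $\varphi\colon X\to\oC'$ be the fibre of $\cX\to\ocC'$ over $t_0$, with boundary $\Delta$. The map $T_X(-\log\Delta)\to\varphi^*T_{\oC'}(-\log D')$ is surjective. So there is an exact sequence
\[
0\to T_{X/\oC'}(-\log\Delta)\to T_{\cX}(-\log\Delta_{\cX})|_X\to\varphi^*\big(T_{\ocC'}(-\log\cD')|_{\oC'}\big)\to0 .
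\]
Its connecting map is a regular map
\begin{equation}\label{eq:KS}
T_{\ocC'}(-\log\cD')|_{\oC'}\longrightarrow F^1 .
\end{equation}
As $r$ is \'etale at the generic point of $\oC'$, this defines a rational map $\kappa\colon r^*\cT\dashrightarrow F^1$. It has the stated description, because $\cV=y^*V_Y$ near a general point of $\oC'$. It remains to show that $\kappa$ has no poles. At a point of $D'$, the frame \eqref{eq:frames} lifts to the logarithmic vector fields $\frac1nx\partial_x$ and $\partial$, so there is no pole there.

\emph{Step 3: descent to $C$.} Let $K$ be the first direct image of $T_{V/C}$ on $C$, modulo torsion. By Lemma~\ref{lem:extend}, over a finite cover $C''\to C'$ the pull-backs of $V$ and $\cV$ are isomorphic by a fibrewise equivalence. By flat base change, this identifies the pull-backs of $K$ and $F^1$ to $C''$.

Let $c\in C$ be general. At every point of $C''$ over $c$, the map $\kappa$ gives a linear map $\cT_c\to H^1(V_c,T_{V_c})$. By Proposition~\ref{prop:strata}(c), these linear maps all coincide. Hence, on $C''$, the map $\kappa$ is the pull-back of a rational map
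\[
\kappa_C\colon\cT|_C\dashrightarrow K .
\]
It suffices to show that $\kappa_C$ is regular.

\emph{Step 4: regularity on $C$.} Fix $c\in C$ and coordinates $(z,t)$ centred at $c$, with $\cR$ locally contained in $\{z=0\}$. The section $\kappa_C(\partial_z)$ is the Kodaira--Spencer class of the smooth family $V\to C$, so it is regular. The vector field $\partial$ lifts to a holomorphic vector field on $\cC'$. By \eqref{eq:KS}, the pull-back of $\kappa_C(\partial)$ is regular, and hence so is $\kappa_C(\partial)$.

Now let $c\in B$, and let $c'\in C'$ lie over $c$. The lift of $\partial$ is tangent to $\cB'$. The moduli map of $\cV$ is constant on each component of $\cB'$, so all fibres over such a component are isomorphic. By the theorem of Fischer--Grauert \cite{FG}, $\cV$ is analytically locally trivial over $\cB'$. Thus the Kodaira--Spencer class of $\partial$ has image zero in the last term of the exact sequence
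\[
(R^1\varphi_*T_{X/\oC'})_{c'}\xrightarrow{\ x\ }(R^1\varphi_*T_{X/\oC'})_{c'}\longrightarrow H^1(X_{c'},T_{X_{c'}}).
\]
It is therefore divisible by $x$. So the pull-back of $\kappa_C(\partial)$ vanishes at a point over $c$, which means that $\kappa_C(\partial)$ vanishes at $c$. Hence $\kappa_C(z^{-1}\partial)$ is regular. By \eqref{eq:frames}, this completes the proof.
\end{proof}

Applying Lemma~\ref{lem:slope} on $\oC'$ and dividing by $\deg r$, we find that, for all $t_0$ and $\partial$ as in the proposition,
\begin{equation}\label{eq:mumin}
\mu_{\min}(\cT)\leq-\frac{\delta}{d\nu}<0 .
\end{equation}

\subsection{The upper bound on $\#B$}

\begin{theorem}[Rigidity with a varying base]\label{thm:rigid}
If $\dim\Phi(\ocC)\geq 2$, then
\[
N\leq\gamma_d\,e-\frac{\delta}{d\nu}\qquad\text{and}\qquad N\leq2\delta^2 .
\]
\end{theorem}

\begin{proof}
On a dense open subset of $\ocC$, the differential $d\Phi$ has rank at least two and is non-zero along the fibres. Since $T^*$ is dense, we can choose $t_0$ and $\partial$ as in Proposition~\ref{prop:kappa} such that $d\Phi$ is generically injective on $\cT$.

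If $\cT$ is semistable, then \eqref{eq:mumin} reads $(N-e)/2\leq-\delta/(d\nu)$, and the first inequality follows. Otherwise, let
\[
0\longrightarrow\cF\longrightarrow\cT\longrightarrow\cQ\longrightarrow0
\]
be the Harder--Narasimhan filtration. Put $a=\deg\cF$ and $b=-\deg\cQ$, so that
\begin{equation}\label{eq:N}
N=e+a-b .
\end{equation}
By \eqref{eq:mumin}, $\cQ$ has negative degree, so it is not a quotient of $\cO_{\oC}(B)$. By \eqref{eq:T}, the map $T_{\oC}(-\log D)\to\cQ$ is therefore non-zero. Thus
\begin{equation}\label{eq:b}
\frac{\delta}{d\nu}\leq b\leq e ,
\end{equation}
and $\cT$ is generically spanned by $\cF$ and $T_{\oC}$.

Apply Proposition~\ref{prop:higgs} to the lifted curve $C'$, and pull everything back to $C_1$. We divide all degrees on $C_1$ by the degree of $C_1\to\oC$, so that $\deg A\geq\delta/\nu$. Trivialize $A$ generically. Let $\xi$ and $\eta$ be the images under $\kappa$ of rational generators of $\cF$ and $T_{\oC}$, and write $\theta$ for the Higgs field evaluated on the second generator.

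By the choice of $\partial$ and Proposition~\ref{prop:higgs}(3), we have $\rho(\xi)\neq 0$. Let $j\geq 1$ be the largest integer with $\rho(\xi^j)\neq 0$. Let $m\geq 0$ be the largest integer with $\rho(\xi^j\eta^m)\neq 0$. Then $j+m\leq d$. By \eqref{eq:commute},
\[
\rho(\xi^l\eta^i)=\pm\theta^i\rho(\xi^l)\qquad\text{for all }l,i\geq 0 .
\]
This vanishes for $l>j$, and it is non-zero for $l=j$ and $0\leq i\leq m$.

For $0\leq i\leq m$, consider the map
\[
A\otimes\cF^j\otimes\Sym^i\cT\longrightarrow E^{j+i}
\]
given by $\kappa$, multiplication in $F$, and $\rho$. The kernel of $\Sym^i\cT\to\cQ^i$ is generically spanned by monomials with a factor in $\cF$. As $E$ is torsion free, our map therefore factors through a non-zero, hence injective, map
\[
A\otimes\cF^j\otimes\cQ^i\longrightarrow E^{j+i}.
\]
The direct sum of these $m+1$ line bundles is generically stable under $\theta$. By Proposition~\ref{prop:higgs}(1),
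\[
0\geq\frac1{m+1}\sum_{i=0}^m\big(\deg A+ja-ib\big)\geq\frac\delta\nu+ja-\frac m2b .
\]
Since $b>0$, $1\leq j\leq d$ and $m\leq d-1$, we obtain
\[
a\leq\frac{m}{2j}\,b-\frac{\delta}{j\nu}\leq\frac{d-1}2\,b-\frac\delta{d\nu}.
\]
Together with \eqref{eq:N} and \eqref{eq:b}, this gives
\[
N\leq e+\frac{d-3}2\,b-\frac\delta{d\nu}\leq\gamma_d\,e-\frac\delta{d\nu}.
\]

For the second inequality, choose $t,t'\in T$ with $\Phi(\ocC_t)\neq\Phi(\ocC_{t'})$. The set of $(c,c')\in\ocC_t\times\ocC_{t'}$ with $\Phi(c)=\Phi(c')$ is finite, and the sections in $\cB$ give $N$ distinct points of it. This set is the base locus of a linear system in $|\Phi^*\cO(1)\boxtimes\Phi^*\cO(1)|$, namely the pull-back of the equations of the diagonal of $\PP\times\PP$. Two general members have no common component, and their intersection number is $2\delta^2$.
\end{proof}

\begin{remark}[Infinitesimal Torelli]\label{rem:torelli}
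Suppose that $H^1(V_c,T_{V_c})$ acts faithfully on $\bigoplus_{p,q}H^q(V_c,\Omega^p_{V_c})$ for general $c\in C$. Then Theorem~\ref{thm:rigid} holds with $\gamma_d$ replaced by $1$.

Indeed, by semistable reduction over the geometric generic point of $T$, we may choose $\ocC'$ and $\cX$ in Proposition~\ref{prop:kappa} so that $\varphi$ is semistable. The Higgs bundle $G=\bigoplus_{p,q}R^q\varphi_*\Omega^p_{X/\oC'}(\log\Delta)$ is then semistable of degree zero. Cup product gives a non-zero morphism of Higgs bundles $r^*\cF\otimes G\to G$. Hence $a\leq 0$, and \eqref{eq:N} and \eqref{eq:b} give $N\leq e-\delta/(d\nu)$. The proof of Theorem~\ref{thm:main} below, restricted to such families, thus proves Conjecture~\ref{conj} for them.
\end{remark}

\begin{proposition}\label{prop:product}
Suppose that $\ocC=\oC\times T$ and $\cD=D\times T$, and that every section in $\cB$ is the graph of a non-constant morphism $T\to C$. Then $N<e$.
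\end{proposition}

\begin{proof}
Choose $t_0$ and $\partial$ as in Proposition~\ref{prop:kappa} such that each of these morphisms has non-zero derivative along $\partial$. The product structure lifts $\partial$ to a global section of $\cT$, which has no zero outside $B$. At a point of $B$, its coefficient of $\partial_z$ in the frame \eqref{eq:frames} is non-zero, because it is not tangent to $\cB$. So $\cT$ is an extension of a line bundle of degree $N-e$ by $\cO_{\oC}$. If $N\geq e$, then $\mu_{\min}(\cT)\geq 0$, contrary to \eqref{eq:mumin}.
\end{proof}

\section{Proof of the finiteness theorem}

We first use boundedness to arrange all the families in question into finitely many moving curves.

\begin{lemma}\label{lem:cover}
Fix integers $e$ and $N$ and a finite set $\Sigma\subset P_h(\CC)$. Let $\mathfrak S$ be a set of triples $(C,f,B)$, where $e(C)\leq e$, the map $f$ is the moduli map of a non-isotrivial family over $C$, and $B\subset f^{-1}(\Sigma)$ has $N$ elements. Then there are finitely many moving curves whose members over the sets $T^*$ are, up to isomorphism, exactly the elements of $\mathfrak S$. If $C$ is the same for all triples, we may take $\ocC=\oC\times T$ and $\cD=D\times T$.
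\end{lemma}

\begin{proof}
The genus of $\oC$ and the cardinality of $D=\oC\setminus C$ are bounded. By Theorem~\ref{thm:bounded}, so is $\deg f$. Order the points of $D$ and $B$. By the theory of Hilbert schemes, the resulting pointed curves, with their maps to $\PP$, occur in a family over a scheme of finite type. If $C$ is fixed, we use a subscheme of $\mathrm{Hom}(\oC,\PP)\times C^N$.

By Noetherian induction, any set of points in a scheme of finite type is covered by finitely many smooth locally closed subvarieties in each of which it is dense. Apply this to the points corresponding to $\mathfrak S$. On each resulting variety $T$, every section in $\cB$ maps a dense subset of $T$ into the finite set $\Sigma$. So $\Phi$ is constant on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\varepsilon=1/(3d\nu)$. Two non-isotrivial families over $C_1$ and $C_2$ have the same moduli curve if and only if the scheme of equivalences between their fibres has infinite image in $C_1\times C_2$. This condition, like non-isotriviality, is unchanged by extension of algebraically closed fields. A sequence of families contradicting the theorem can be defined, together with representatives of $\Sigma$, over a countable algebraically closed field. So we may assume that $k=\CC$.

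For each family in the theorem, choose $N$ points of $f^{-1}(\Sigma)$, and apply Lemma~\ref{lem:cover}. It suffices to show that $\dim\Phi(\ocC)=1$ for each of the resulting moving curves, since then all its members have the same moduli curve.

Suppose that $\dim\Phi(\ocC)\geq 2$. We have $N\geq\gamma_de-\varepsilon\sqrt e\geq e/2$, so the second inequality of Theorem~\ref{thm:rigid} gives $\delta\geq\sqrt e/2$. Since $e(\cC_t)\leq e$, the first inequality gives
\[
N\leq\gamma_d\,e-\frac{\sqrt e}{2d\nu}<\gamma_d\,e-\varepsilon\sqrt e .
\]
This contradicts the hypothesis on $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:U}]
Apply Theorem~\ref{thm:main} to the images of the $u_i$ in $P_h$. As $U\to P_h$ is quasi-finite, only finitely many curves of $U$ lie over each moduli curve. The normalization $\Gamma$ of such a curve carries a non-isotrivial family, so $e(\Gamma)>0$ by Theorem~\ref{thm:bounded}. By the theorem of de Franchis for hyperbolic curves, a given $C$ has only finitely many non-constant morphisms to $\Gamma$.
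\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose a smooth affine surface $U\subset W$ which is quasi-finite over $P_h$. Let $\overline U$ be a smooth projective compactification with reduced boundary divisor $D_U$, and let $L$ be very ample on $\overline U$. A general pencil in $|L^n|$ has $N_n=n^2L^2$ distinct base points, all in $U$.

These points have distinct images in $P_h$. Indeed, the pairs of distinct points of $U$ with the same image form a set of dimension at most two, while having two given base points is a condition of codimension four on a pencil.

The general member $\oC$ of the pencil is smooth, connected and transverse to $D_U$. By adjunction, $C=\oC\cap U$ has
\[
e(C)=e_n:=n^2L^2+n\,L\cdot(K_{\overline U}+D_U).
\]
The members sweep out $U$, so they have infinitely many moduli curves. Hence $N_h(e)>N_n$ whenever $e_n\leq e$. For large $e$, take the largest such $n$. Then $e-N_n<e_{n+1}-N_n=O(n)=O(\sqrt e)$. Enlarging $c$ takes care of the remaining values of $e$. The upper bound is Theorem~\ref{thm:main}.
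\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Theorem~\ref{thm:bounded}, we have $\#f^{-1}(\Sigma)\leq d\nu\,e(C)\cdot\#\Sigma$. Apply Lemma~\ref{lem:cover} to the triples $(C,f,f^{-1}(\Sigma))$, for each of the finitely many possible cardinalities. This gives finitely many moving curves with $\ocC=\oC\times T$. Let $B_0$ be the set of values of all constant sections occurring in their divisors $\cB$. After discarding the constant sections, Proposition~\ref{prop:product} shows that each moving curve has fewer than $e(C)$ sections left. Every point of $f^{-1}(\Sigma)\setminus B_0$ lies on one of them.
\end{proof}

\section{Fields of definition}

We use that $P_h$ and $W$ can be constructed over $k_0$, compatibly with the extension to $k$.

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Put $e=e(C)$, which is positive by Theorem~\ref{thm:bounded}. Choose $N=\lceil\gamma_de\rceil$ points $c\in C(k)$ such that $V_c$ can be defined over $k_0$. N\'eron--Severi groups do not change under extension of algebraically closed fields. So each of these polarized fibres is equivalent to one defined over $k_0$, and their classes form a finite set $\Sigma\subset P_h(k_0)$.

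Let $\Gamma$ be the moduli curve of $V\to C$, and let $\sigma\in\Aut(k/k_0)$. The conjugate family $V^\sigma\to C^\sigma$ has $e(C^\sigma)=e$, has at least $N$ fibres in $\Sigma$, and has moduli curve $\Gamma^\sigma$. By Theorem~\ref{thm:main}, the orbit of $\Gamma$ under $\Aut(k/k_0)$ is finite. Hence so is the orbit of the Chow point of its projective closure. Every element of $k\setminus k_0$ has an infinite orbit, so $\Gamma$ is defined over $k_0$.

Choose a curve in $W$, defined over $k_0$, which dominates $\Gamma$. Its normalization carries a family over $k_0$ with moduli curve $\Gamma$. Finally, the image of $C$ contains all but finitely many points of the infinite set $\Gamma(k_0)$, and the corresponding fibres can be defined over $k_0$.
\end{proof}

\begin{remark}
For $d\leq 3$ the constant in Theorem~\ref{thm:descent} cannot be lowered. Take the pencils in the proof of Theorem~\ref{thm:sharp} over $\overline{\QQ}$. All but countably many of their complex members have a moduli curve which is not defined over $\overline{\QQ}$. Such a member nevertheless has at least $e(C)-O(\sqrt{e(C)})$ fibres defined over $\overline{\QQ}$.
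\end{remark}

\end{document}
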